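\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bi}{\mathbf i}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\pr}{\mathsf P}
\newcommand{\sP}{\mathscr P}
\newcommand{\omu}{\overline\mu}
\newcommand{\umu}{\underline\mu}
\newcommand{\osig}{\overline\sigma}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\title{Comparison with independent sums and the exact law of the iterated logarithm under extended negative dependence and sub-linear expectations}
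\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the maximal partial sum of extended negatively dependent random variables exceeds a level $(1+\epsilon)\lambda$ with probability at most a constant times the largest probability that a partial sum of independent copies exceeds $\lambda$ in absolute value. No moment condition is needed, the result holds under sub-linear expectations, and $\epsilon$ cannot be taken to be zero. As a consequence, every almost sure bound on the absolute size of independent sums carries over with the same constant. We also obtain the Kolmogorov and Rosenthal maximal inequalities without logarithmic factors, and the Hartman--Wintner upper bound under a finite second moment. Under sub-linear expectations we find the exact constant in the law of the iterated logarithm, allowing mean uncertainty, and we give necessary and sufficient conditions for this law for extended independent sequences.
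\end{abstract}

\section{Introduction.}

A sub-linear expectation $\hE$ describes random quantities whose law is only known to lie in a given family. The limit theory of Peng (2019) rests on a notion of independence which has a direction in time and so permits martingale arguments. Zhang (2016) studied what remains when only products are controlled, that is, when
\begin{equation}\label{eq:prod}
\hE\Big[\prod_{i=1}^n g_i(X_i)\Big]\le K\prod_{i=1}^n\hE[g_i(X_i)]
\end{equation}
for non-negative functions $g_i$ which are all non-decreasing or all non-increasing. Such variables are called extended negatively dependent (END). On a probability space this is the notion of Liu (2009) and Chen, Chen and Ng (2010), and $K=1$ gives negative orthant dependence.

Put $S_n=X_1+\dots+X_n$ and $a_n=\sqrt{2n\log\log n}$, where $\log x=\ln(x\vee e)$. For identically distributed END variables, Zhang (2016) proved the strong law of large numbers. In his Theorem 5.1 he proved that, outside a set of outer capacity zero,
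\begin{equation}\label{eq:old}
\limsup_{n\to\infty}\frac{S_n-n\hE[X_1]}{a_n}\le\Big(\hE\big[(X_1-\hE[X_1])^2\big]\Big)^{1/2},
\end{equation}
provided that $\hE[|X_1|^{2+\gamma}]<\infty$ for some $\gamma>0$. His proof uses a maximal inequality which loses a power of $\log n$.

More is known under stronger structural assumptions. For negatively associated variables there are the three series theorem of Matu{\l}a (1992), the law of the iterated logarithm of Shao and Su (1999), and the comparison theorem of Shao (2000). For variables with mean zero which are independent in Peng's sense, Zhang (2021, 2022) found necessary and sufficient conditions for the law of the iterated logarithm, and Zhang and Song (2026) refined its conclusion. Guo, Li and Li (2022) gave bounds for such variables with uncertain means. These arguments use conditioning, or covariance inequalities for functions of several coordinates, and \eqref{eq:prod} provides neither. For END variables, Dzung and Th\`anh (2021) obtained Baum--Katz theorems with optimal moments, and they note that the Kolmogorov and Rosenthal maximal inequalities were not available.

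We show that \eqref{eq:prod} is enough. On a probability space, let $S_k^*$ be the partial sums of independent variables with the same marginal laws as the $X_i$. Our main inequality (Theorem \ref{th:tail}) then gives
\begin{equation}\label{eq:main}
\pr\Big(\max_{k\le n}|S_k|>(1+\epsilon)\lambda\Big)\le C_\epsilon K\max_{k\le n}\pr(|S_k^*|>\lambda),\qquad \lambda>0,
\end{equation}
for arbitrary marginals. It is false for $\epsilon=0$. It implies (Theorem \ref{th:strong}) that, for every sequence $0<c_n\uparrow\infty$,
\[
\limsup_{n\to\infty}|S_n|/c_n\le\limsup_{n\to\infty}|S_n^*|/c_n\quad\text{a.s.}
\]
Both statements hold under sub-linear expectations, with a supremum over product measures on the right.

Theorem \ref{th:LIL} improves \eqref{eq:old} in three ways. The moment condition is reduced to that of the independent case. The constant is replaced by one which can be strictly smaller, and which is attained by every extended independent sequence on a regular space. For such sequences the moment conditions are also necessary for $|S_n|=O(a_n)$.

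Several tools are borrowed. Lemma \ref{lem:max} combines the bisection method of M\'oricz (1982) with a truncation that depends on the scale, as in Rio (1995). The proof of \eqref{eq:main} uses Cram\'er's change of measure and a characteristic function estimate in the manner of Esseen (1968). The series which defines our constant is modelled on Einmahl and Li (2005). Separate treatment of a sparse set of exceptional scales occurs in Wittmann (1985) and Zhang (2021).

Section \ref{sec:basic} fixes the notation and Section \ref{sec:ineq} contains the maximal inequalities. Strong laws with general norming are in Section \ref{sec:LLN}, and the law of the iterated logarithm is in Section \ref{sec:LIL}.

\section{Basic settings}\label{sec:basic}

Let $\mathscr H$ be a linear space of measurable real functions on $(\Omega,\mathcal F)$, stable under composition with locally Lipschitz functions as in Peng (2019). Let $\hE$ be a sub-linear expectation on $\mathscr H$: it is monotone, constant preserving, sub-additive and positively homogeneous. Define
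\[
\V(A)=\inf\{\hE[\xi]:\one_A\le\xi\in\mathscr H\},\qquad
\V^*(A)=\inf\Big\{\sum_n\V(A_n):A\subset\bigcup_nA_n\Big\},
\]
and $C_\V[\xi]=\int_0^\infty\V(\xi\ge t)\,dt$ for $\xi\ge0$. The capacity $\V$ is sub-additive and $\V^*$ is countably sub-additive. The Borel--Cantelli lemma holds in the form: $\sum_n\V(A_n)<\infty$ implies $\V^*(A_n\text{ i.o.})=0$. On a probability space, $\V=\V^*=\pr$. We write $C_{b,Lip}$ for the bounded Lipschitz functions, and $f_c(x)=(-c)\vee(x\wedge c)$.

\begin{definition}[Zhang (2016)]
A sequence $\{X_n\}\subset\mathscr H$ is \emph{upper END} with constant $K\ge1$ if \eqref{eq:prod} holds for all $n$ and all non-negative non-decreasing $g_i\in C_{b,Lip}$. It is \emph{END} if $\{X_n\}$ and $\{-X_n\}$ are both upper END. It is \emph{extended independent} if \eqref{eq:prod} holds with equality and $K=1$ for all non-negative $g_i\in C_{b,Lip}$. It is \emph{identically distributed} if $\hE[g(X_n)]$ does not depend on $n$ for $g\in C_{b,Lip}$.
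\end{definition}

Throughout we assume that $\V(|X_i|>c)\to0$ as $c\to\infty$ for each $i$. This is automatic on a probability space and follows from any moment condition.

Let $\mathscr M_n$ be the set of laws $\nu$ on $\R^n$ such that $\int\varphi\,d\nu\le\hE[\varphi(X_1,\dots,X_n)]$ for all $\varphi\in C_{b,Lip}$. Let $\sP_i$ be the corresponding set of laws on $\R$ for the single variable $X_i$. These sets are convex and weakly compact. We write $P[g]=\int g\,dP$ and
\[
\E_i[g]=\sup_{P\in\sP_i}P[g].
\]
By the Hahn--Banach and Daniell--Stone theorems, the latter being applicable by tightness and Dini's theorem,
\begin{equation}\label{eq:rep}
\hE[\varphi(X_1,\dots,X_n)]=\max_{\nu\in\mathscr M_n}\int\varphi\,d\nu,\qquad \hE[g(X_i)]=\E_i[g],\qquad \varphi,g\in C_{b,Lip}.
\end{equation}
Hence, for Lipschitz $\varphi$ and $\lambda'<\lambda$,
\begin{equation}\label{eq:cap}
\sup_{\nu\in\mathscr M_n}\nu(\varphi>\lambda)\le\V\big(\varphi(X_1,\dots,X_n)>\lambda\big)\le\sup_{\nu\in\mathscr M_n}\nu(\varphi>\lambda'),
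\end{equation}
and likewise for a single variable and $\sP_i$.

The coordinates on $\R^n$ or $\R^{\mathbb N}$ are $x_i$, and $s_k=x_1+\dots+x_k$. The letter $\bP$ always denotes a product measure $\bigotimes_iP_i$ with $P_i\in\sP_i$. On a probability space there is only one such measure, the law of the independent copies.

Call a function \emph{admissible} if it is bounded, non-negative, non-decreasing and left-continuous. A finite measure $\nu$ on $\R^n$ is \emph{$K$-dominated on} $J\subset\{1,\dots,n\}$ if
\begin{equation}\label{eq:dom}
\int\prod_{i\in J}g_i(x_i)\,d\nu\le K\prod_{i\in J}\E_i[g_i]\quad\text{for all admissible }g_i.
\end{equation}
Such a measure has mass at most $K$ and is $K$-dominated on subsets of $J$. Moreover, for $I\subset J$ and admissible $g_i$,
\begin{equation}\label{eq:weight}
\prod_{i\in I}g_i(x_i)\cdot\nu\ \text{ is }\ \Big(K\prod_{i\in I}\E_i[g_i]\Big)\text{-dominated on }J\setminus I.
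\end{equation}
An admissible function is an increasing limit of admissible Lipschitz functions. So if $\{X_i\}$ is upper END, every $\nu\in\mathscr M_n$ is $K$-dominated on $\{1,\dots,n\}$. If $\{X_i\}$ is extended independent, then in the same way \eqref{eq:dom} holds with $K=1$ for all non-negative continuous $g_i$.

For lower bounds we use the regularity condition of Zhang (2021).

\begin{definition}
Condition (CC) holds if there is a family $\mathscr Q$ of probability measures on $\sigma(\mathscr H)$ with two properties. First, $\hE[\xi]=\sup_{Q\in\mathscr Q}E_Q[\xi]$ for bounded $\xi\in\mathscr H$. Second, for any bounded $\xi_1,\xi_2,\ldots\in\mathscr H$, every sequence in $\mathscr Q$ has a subsequence along which the finite-dimensional laws of $(\xi_i)$ converge to those under some $Q\in\mathscr Q$.
\end{definition}

Condition (CC) is equivalent to $\hE[\xi_n]\downarrow0$ whenever $\xi_n\downarrow0$ are bounded (see Zhang and Song (2026), Section 1). It therefore holds if $\V$ is continuous. Every $Q\in\mathscr Q$ satisfies $Q\le\V^*$, and the law of $(X_1,\dots,X_n)$ under $Q$ belongs to $\mathscr M_n$.

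\section{Maximal inequalities}\label{sec:ineq}

\begin{theorem}\label{th:tail}
For each $\epsilon\in(0,1)$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that for upper END variables $X_1,\dots,X_n$ with constant $K$ and all $\lambda>0$,
\[
\V\Big(\max_{k\le n}S_k>(1+\epsilon)\lambda\Big)\le C_\epsilon K\max_{k\le n}\sup_{\bP}\bP(|s_k|>\lambda).
\]
For END variables the same holds with $|S_k|$ in place of $S_k$ and $2C_\epsilon$ in place of $C_\epsilon$.
\end{theorem}

The next theorem removes the factor $(\log_2n)^p$ from Lemma 5.1 of Zhang (2016).

\begin{theorem}\label{th:ros}
Let $X_1,\dots,X_n$ be upper END with $\E_i[x]\le0$ and $\sum_i\E_i[x^2]\le B$, where $0<B<\infty$. There is an absolute constant $C$ such that, for $\lambda>0$ and $r\ge2$,
\begin{equation}\label{eq:FN}
\V\Big(\max_{k\le n}S_k>\lambda\Big)\le\V\Big(\max_{i\le n}X_i>\frac\lambda r\Big)+CK\Big(1+\frac{\lambda^2}{r^2B}\Big)^{2-r}.
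\end{equation}
Consequently $\V(\max_{k\le n}S_k>\lambda)\le C'KB/\lambda^2$ with $C'$ absolute, and for $p\ge2$,
\[
C_\V\Big[\max_{k\le n}(S_k^+)^p\Big]\le(p+2)^p\,C_\V\Big[\max_{i\le n}(X_i^+)^p\Big]+C_pKB^{p/2}.
\]
\end{theorem}

Both theorems rest on the following substitute for Doob's inequality.

\begin{lemma}\label{lem:max}
Let $\nu$ be $K$-dominated on $J$ and let $b>0$. For $i\in J$ let $z_i=z_i(x_i)$ be continuous and non-decreasing, with $z_i\le b$, $\E_i[z_i]\le0$ and $\sum_{i\in J}\E_i[z_i^2]\le V$. Put $Z^*=\max_{0\le k\le n}\sum_{i\in J,\,i\le k}z_i$.
\begin{enumerate}
\item[\rm(a)] If $b=V=1$, then $\int e^{Z^*}d\nu\le AK$, where $A=16\exp(e^4)$.
\item[\rm(b)] For all $t\ge0$,
\[
\int e^{tZ^*}d\nu\le\sqrt{eA}\,K\,(1+4t^2Ve^{2tb})\prod_{i\in J}\big(1\vee\E_i[e^{tz_i}]\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All indices below belong to $J$. Put $v_i=\E_i[z_i^2]$.

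(a) We use induction on $|J|$, the empty case being trivial. Choose $m\in J$ with $\sum_{i<m}v_i\le1/2$ and $\sum_{i>m}v_i\le1/2$. Write $z_i'=z_i\wedge\frac34$ and $z_i''=(z_i-\frac34)^+$. Let $Z_1^*$ and $Z_2^*$ be the maximal partial sums of the $z_i'$ over $\{i<m\}$ and over $\{i>m\}$. On each of these sets the functions $\frac43z_i'$ satisfy the hypotheses, so $\int e^{4Z_j^*/3}d\nu\le AK$. Also
\[
Z^*\le Z_1^*\vee Z_2^*+U_1\vee U_2,\qquad U_1=\sum_iz_i'',\qquad U_2=\sum_{i\le m}z_i+\sum_{i>m}z_i''.
\]
Since $z_i\le1$, we have $e^{4z_i}\le1+4z_i+e^4z_i^2$ and $e^{4z_i''}\le1+e^4z_i^2$. Thus \eqref{eq:dom} gives $\int e^{4U_j}d\nu\le K\exp(e^4)$. By H\"older's inequality,
\[
\int e^{Z^*}d\nu\le(2AK)^{3/4}\big(2K\exp(e^4)\big)^{1/4}=AK.
\]

(b) Let $t>0$ and $\theta=e^{-2tb}/(4t^2)$. Put $k_0=0$, and let $k_{j+1}$ be the first $k$ with $\sum_{k_j<i\le k}v_i>\theta$. If there is none, put $k_{j+1}=n+1$ and stop. This gives at most $1+V/\theta$ blocks $[k_j,k_{j+1})$.

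Fix a block and let $J'=J\cap(k_j,k_{j+1})$, so that $\sum_{J'}v_i\le\theta$. By \eqref{eq:weight}, the measure $\nu'=\exp(t\sum_{i\le k_j}z_i)\,\nu$ is dominated on $J'$ with constant $K'=K\prod_{i\in J}(1\vee\E_i[e^{tz_i}])$. Write $2tz_i=(2tz_i)\wedge1+(2tz_i-1)^+$. Part (a) applies to the first terms on $J'$. For the second terms,
\[
\exp\{(2tz_i-1)^+\}\le1+4t^2e^{2tb}z_i^2,
\]
so the exponential of their sum over $J'$ has $\nu'$-integral at most $eK'$. By the Cauchy--Schwarz inequality,
\[
\int\max_{k_j\le k<k_{j+1}}\exp\Big(t\sum_{i\le k}z_i\Big)d\nu\le(AK')^{1/2}(eK')^{1/2}.
\]
Summing over the blocks proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ros}]
Take $b=\lambda/r$ and $z_i=x_i\wedge b$, and define $t$ by $e^{tb}=1+b^2/B$. Then $t^2B\le1$, because $\ln(1+u)\le\sqrt u$. Also $e^{tz_i}\le1+tz_i+z_i^2/B$, so $\prod_i(1\vee\E_i[e^{tz_i}])\le e$. By \eqref{eq:rep} and Lemma \ref{lem:max}(b),
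\[
\V\Big(\max_{k\le n}\sum_{i\le k}X_i\wedge b>\lambda\Big)\le CKe^{2tb-t\lambda}=CK(1+b^2/B)^{2-r}.
\]
This gives \eqref{eq:FN}. For the two consequences, take $r=3$, or take $r=p+2$ and integrate against $p\lambda^{p-1}d\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tail}]
The idea is to list the few large summands, to bound the rest by an exponential moment, and to build one product measure under which the resulting bound is attained up to a constant.

By scaling, let $\lambda=1$. Put $\gamma=\epsilon/9$ and $p=\max_k\sup_\bP\bP(|s_k|>1)$. The positive constants $C$ and $c$ depend only on $\epsilon$. By \eqref{eq:cap}, it suffices to prove that
\begin{equation}\label{eq:goal}
\nu\Big(\max_{k\le n}s_k>1+8\gamma\Big)\le CKp\qquad\text{for }\nu\in\mathscr M_n.
\end{equation}
Fix an integer $R\ge100$ with $\sum_{r=100}^R\gamma/r>2$. We may assume that $p\le4^{-R-1}$. Choose $P_i^0\in\sP_i$, let $m_i$ be a median of $P_i^0$, and put $\xi_i=x_i-m_i$.

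\medskip\noindent\emph{Step 1: variances and means.} We claim that
\begin{equation}\label{eq:var}
\sum_{i\le n}\E_i[\xi_i^2\wedge10^4]\le150,
\end{equation}
and that for all $\bP$, all $k\le n$ and $0<\delta\le1$,
\begin{equation}\label{eq:mean}
\Big|\sum_{i\le k}\big(m_i+P_i[f_\delta(\xi_i)]\big)\Big|\le14+150/\delta.
\end{equation}

Given $P_i\in\sP_i$, let $\phi$ be the characteristic function of $s_n$ under $\bigotimes_i\frac12(P_i+P_i^0)$. Let $\zeta_i$ be the difference of two independent variables with law $\frac12(P_i+P_i^0)$. For $0\le u\le10^{-2}$ we have $\operatorname{Re}\phi(u)\ge1-2p-u^2/2\ge1-2.5\cdot10^{-4}$. Therefore
\[
\sum_iE(1-\cos u\zeta_i)\le-\ln|\phi(u)|^2\le5.1\cdot10^{-4}.
\]
Average over $u$ and use $1-y^{-1}\sin y\ge(y^2\wedge1)/7$. This gives $\sum_iE[\zeta_i^2\wedge10^4]\le36$. Since $m_i$ is a median of $P_i^0$, the event $\{|\zeta_i|>y\}$ has probability at least $\frac14P_i(|\xi_i|>y)$. This proves \eqref{eq:var}.

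By \eqref{eq:var}, the sum $\sum_{i\le k}(m_i+f_{100}(\xi_i))$ differs from $s_k$ with $\bP$-probability at most $0.015$. So it lies in $[-1,1]$ with probability at least $0.98$. Its variance is at most $150$, hence its mean is at most $14$ in absolute value. As $|f_{100}(\xi)-f_\delta(\xi)|\le(\xi^2\wedge10^4)/\delta$, we obtain \eqref{eq:mean}.

\medskip\noindent\emph{Step 2: counting large summands.} A \emph{pattern} is a vector $\by=(y_1,\dots,y_\ell)$ of positive numbers with $0\le\ell\le R$. Put $|\by|=\sum_jy_j$. For distinct indices $\bi=(i_1,\dots,i_\ell)$ in $\{1,\dots,k\}$, define
\[
E_\bi=\bigcap_j\{\xi_{i_j}>y_j\},\qquad
\pi(\bi)=\prod_j\E_{i_j}[\one\{\xi_{i_j}>y_j\}],\qquad
\Sigma_k(\by)=\sum_\bi\pi(\bi).
\]
Then $\nu(E_\bi)\le K\pi(\bi)$. By convexity we can choose $P_i^\by\in\sP_i$ with
\[
P_i^\by\ge\tfrac12P_i^0,\qquad P_i^\by(\xi_i>y_j)\ge\frac1{4R}\E_i[\one\{\xi_i>y_j\}]\quad\text{for all }j.
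\]

Let $L\ge0$, and let $\delta>0$ satisfy $\delta\le y_j$ for all $j$. For $I\subset\{1,\dots,k\}$ with $|I|=\ell$, let
\[
F_I=\Big\{s_k-\sum_{i\in I}\xi_i>1-|\by|,\quad\#\{i\le k:i\notin I,\ \xi_i>\delta\}\le L\Big\}.
\]
If $I$ is the set of entries of $\bi$, then $F_I$ and $E_\bi$ are independent under $\bP$, and $s_k>1$ on their intersection. A point of such an intersection has at most $L+R$ indices $i\le k$ with $\xi_i>\delta$. So it lies in at most $(L+R)^R$ of these intersections. Thus, if $0<\eta\le1$ and $P_i\ge\eta P_i^\by$ for all $i\le k$, then
\begin{equation}\label{eq:count}
\Big(\frac\eta{4R}\Big)^R\,\Sigma_k(\by)\,\min_I\bP(F_I)\le(L+R)^Rp.
\end{equation}

\medskip\noindent\emph{Step 3: there are few large summands.} Suppose that $|\by|>2$ and that all $y_j\ge\gamma/R$. Take $k=n$, $P_i=P_i^\by$, $\delta=\gamma/R$ and $L=600/\delta^2$. Since $P_i(\xi_i\le0)\ge1/4$, independence gives
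\[
4^{-R}\,\bP\Big(s_n-\sum_{i\in I}\xi_i<-1\Big)\le\bP(s_n<-1)\le4^{-R-1}.
\]
By \eqref{eq:var} and Markov's inequality, the second condition in $F_I$ fails with probability at most $1/4$. So $\bP(F_I)\ge1/2$, and \eqref{eq:count} gives $\Sigma_n(\by)\le Cp$.

Let $N_r=\#\{i\le n:\xi_i>\gamma/r\}$. If $N_r>r$ for all $100\le r\le R$, we can choose distinct indices $i_r$ with $\xi_{i_r}>\gamma/r$, one after another. Apply the preceding bound to the pattern $(\gamma/r)_{100\le r\le R}$, and to the pattern with the single entry $3$. It follows that, up to a set of $\nu$-measure $CKp$, the space is covered by the events
\[
\Omega_r=\{N_r\le r,\ \max_i\xi_i\le3\},\qquad100\le r\le R.
\]

\medskip\noindent\emph{Step 4: the upper bound on $\Omega_r$.} Fix $r$, and put
\[
\delta=\gamma/r,\quad D=14+150/\delta,\quad Y_i=f_\delta(\xi_i),\quad z_i=Y_i-\E_i[Y_i],\quad d_l=\sum_{i\le l}(m_i+\E_i[Y_i]).
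\]
Then $z_i\le2\delta$ and $\E_i[z_i]=0$. By Step 1, $\sum_i\E_i[z_i^2]\le600$ and $|d_l|\le D$. Split $\{1,\dots,n\}$ into at most $1+2D/\gamma$ classes, on each of which $d_l$ varies by at most $\gamma$. The classes need not be intervals. Fix a class and let $k$ be its largest element.

Consider a point of $\Omega_r$ at which $s_l>1+8\gamma$ for some $l$ in this class. List the set $I=\{i\le k:\xi_i>\delta\}$ as $\bi$; it has $\ell\le r$ elements. Let $y_j\in[\delta,3]$ be the multiple of $\delta$ with $y_j<\xi_{i_j}\le y_j+\delta$. At most $C$ patterns $\by$ arise in this way. We have $\xi_i\le Y_i$ for $i\le k$ outside $I$, and $\xi_{i_j}\le Y_{i_j}+y_j$. Also $\sum_{i\in I}z_i^+\le2r\delta=2\gamma$. Hence
\[
s_l\le d_k+3\gamma+|\by|+Z_I^*,\qquad\text{where}\quad Z_I^*=\max_{0\le h\le k}\sum_{i\le h,\,i\notin I}z_i.
\]
With $w=1-|\by|$, the point therefore lies in $E_\bi\cap\{Z_I^*>w+5\gamma-d_k\}$.

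Put $U=\sum_{i\le k}(m_i+Y_i)$, $\Lambda_\bP(t)=\ln E_\bP e^{tU}$ and $\Lambda=\sup_\bP\Lambda_\bP$. Apply Lemma \ref{lem:max}(b) to $\one_{E_\bi}\nu$, using \eqref{eq:weight}. Note that $\E_i[e^{tz_i}]\ge1$, that $e^{td_k}\prod_{i\le k}\E_i[e^{tz_i}]=e^{\Lambda(t)}$, and that $1+2400t^2e^{4\delta t}\le Ce^{\gamma t}$. We get
\[
\nu\big(E_\bi\cap\{Z_I^*>w+5\gamma-d_k\}\big)\le CK\pi(\bi)H,\qquad
H=\inf_{t\ge0}e^{\Lambda(t)-t(w+4\gamma)}\le1.
\]
There are at most $C$ choices of $r$, of the class and of $\by$. So \eqref{eq:goal} follows once we prove
\begin{equation}\label{eq:last}
\Sigma_k(\by)\,H\le Cp.
\end{equation}
We may assume that $H>0$.

\medskip\noindent\emph{Step 5: choice of a product measure.} Let $\eta=\gamma/(2D+4)$ and $\sP_i'=(1-\eta)\sP_i+\eta P_i^\by\subset\sP_i$. The function $\Lambda_\bP(t)$ is continuous, convex in $t$, and concave in $(P_1,\dots,P_k)$. By \eqref{eq:mean} and Jensen's inequality it is at least $-Dt$. So for $t\ge0$,
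\begin{align*}
\sup_{P_i\in\sP_i'}\Lambda_\bP(t)-t(w+3\gamma)&\ge(1-\eta)\Lambda(t)-\eta Dt-t(w+3\gamma)\\
&\ge(1-\eta)\big(\Lambda(t)-t(w+4\gamma)\big)\ge\ln H.
\end{align*}
The second inequality uses $w+3\gamma\le2$ and $\eta(D+2)/(1-\eta)\le\gamma$. The sets $\sP_i'$ are convex and compact, so the minimax theorem of Sion (1958) allows us to exchange $\inf_{t\ge0}$ and the supremum. It yields $P_i\in\sP_i'$ such that
\begin{equation}\label{eq:minimax}
\Lambda_\bP(t)-t(w+3\gamma)\ge\ln H\qquad\text{for all }t\ge0.
\end{equation}

\medskip\noindent\emph{Step 6: the lower bound for this measure.} By \eqref{eq:minimax} there is a least $t\ge0$ with $\Lambda_\bP'(t)\ge w+2\gamma$. Equality holds if $t>0$. Let $d\bQ=e^{tU-\Lambda_\bP(t)}d\bP$, which is again a product of laws on $\R$.

As the tilting parameter increases, the second moment of $Y_i$ has derivative $\operatorname{Cov}(Y_i^2,Y_i)$, and its mean has derivative $\operatorname{Var}Y_i$. Since $|Y_i|\le\delta$, we have $\operatorname{Cov}(Y_i^2,Y_i)\le2\delta\operatorname{Var}Y_i$. Hence
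\[
\sum_{i\le k}E_\bQ Y_i^2\le150+2\delta\big(\Lambda_\bP'(t)-\Lambda_\bP'(0)\big)\le150+2\delta(2+D)\le500.
\]
Let $\sigma^2\le500$ be the variance of $U$ under $\bQ$. If $\sigma\le\gamma/2$, Chebyshev's inequality gives $\bQ(|U-\Lambda'_\bP(t)|<\gamma)\ge3/4$. Otherwise we use the Berry--Esseen inequality with constant $1$, together with $\delta\le\gamma/100$. With $\Phi$ the standard normal distribution function, it gives
\[
\bQ\big(|U-\Lambda_\bP'(t)|<\gamma\big)\ge2\Phi(\gamma/\sigma)-1-\frac{4\delta}\sigma\ge\frac\gamma{20\sigma}\ge\frac\gamma{450}.
\]
Let $N=\#\{i\le k:|\xi_i|\ge\delta\}$ and $L=450000/(\gamma\delta^2)$. Then $\bQ(N>L)\le\gamma/900$. On $\{|U-\Lambda_\bP'(t)|<\gamma\}$ we have $U>w+\gamma$. On the same event $d\bP/d\bQ\ge H$, trivially if $t=0$ and by \eqref{eq:minimax} if $t>0$. Thus
\[
\bP(U>w+\gamma,\ N\le L)\ge\gamma H/900.
\]

It remains to remove the large negative summands. Put $q_i=P_i(\xi_i<-\delta)$. Then $1-q_i\ge\eta/4$ and $\sum_iq_i\le150/\delta^2$, so $\prod_{i\le k}(1-q_i)\ge\exp(-600/(\eta\delta^2))$. Replace each coordinate with $\xi_i<-\delta$ by an independent sample from $P_i(\,\cdot\mid\xi_i\ge-\delta)$. This does not decrease $U$ or increase $N$, and the new vector has law $\bP(\,\cdot\mid\min_{i\le k}\xi_i\ge-\delta)$. Consequently
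\[
\bP\Big(U>w+\gamma,\ N\le L,\ \min_{i\le k}\xi_i\ge-\delta\Big)\ge cH.
\]
On this event $\xi_i\ge Y_i$ for all $i\le k$. So for every $I$ with $|I|=\ell\le r$ we have $s_k-\sum_{i\in I}\xi_i\ge U-r\delta>w$. The event is therefore contained in every $F_I$, and \eqref{eq:count} gives \eqref{eq:last}.

For END variables, apply the result also to $\{-X_i\}$.
\end{proof}

\begin{example}[$\epsilon$ cannot be zero]
Fix $\theta\ge2$. For large $n$, let $h\sim\theta\sqrt n$ be an integer with the parity of $n$. Let $\bP$ be uniform on $\{-1,1\}^n$, and put $\bP_\pm=\bP(\,\cdot\mid s_n=\pm h)$ and
\[
\nu=(1-2\beta)\bP+\beta\bP_++\beta\bP_-,\qquad\beta=\exp\Big\{-\frac{h(h+1)}{2(n-h)}\Big\}.
\]
The measures $\nu$ and $\bP$ have the same marginals. For $I\subset\{1,\dots,n\}$,
\[
\bP_\pm(x_i=1,\ i\in I)\le2^{-|I|}\prod_{l=0}^{|I|-1}\Big(1+\frac{h-l}{n-l}\Big)^+\le2^{-|I|}/\beta.
\]
By symmetry, the coordinates are END under $\nu$ with $K=3$. As $n\to\infty$,
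\[
\nu(s_n>h-1)\ge\beta\to e^{-\theta^2/2},\qquad
\bP\Big(\max_k|s_k|>h-1\Big)\le4\bP(s_n\ge h)\to4(1-\Phi(\theta)).
\]
The ratio of these limits is unbounded as $\theta\to\infty$. We do not determine the optimal growth of $C_\epsilon$ as $\epsilon\downarrow0$.
\end{example}

\section{Strong laws with general norming}\label{sec:LLN}

\begin{theorem}\label{th:strong}
Let $\{X_n\}$ be END.
\begin{enumerate}
\item[\rm(a)] Let $0<c_n\uparrow\infty$. Let $\Gamma\in[0,\infty]$ be the supremum over $\bP$ of the $\bP$-almost sure value of $\limsup_n|s_n|/c_n$. Then
\[
\V^*\Big(\limsup_{n\to\infty}|S_n|/c_n>\Gamma\Big)=0.
\]
\item[\rm(b)] If $s_n$ converges $\bP$-a.s.\ for every $\bP$, then $\V^*(S_n\text{ does not converge})=0$.
\end{enumerate}
\end{theorem}

The constant $\Gamma$ is the best one for the given marginals. Indeed, the coordinates on $\R^{\mathbb N}$ are extended independent under $\sup_\bP E_\bP$, and they have the same sets $\sP_n$. For an individual extended independent sequence, we prove a matching lower bound only for the norming $a_n$ (Section \ref{sec:LIL}).

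\begin{corollary}
Let $\{X_n\}$ be END on a probability space, and let $S_n^*$ be the partial sums of independent variables with the same marginals. Then $\limsup|S_n|/c_n\le\limsup|S_n^*|/c_n$ a.s.\ for every $0<c_n\uparrow\infty$. If the marginals satisfy Kolmogorov's three series conditions, then $\sum_nX_n$ converges a.s.
\end{corollary}

Thus any sufficient condition for a strong law for independent variables, identically distributed or not, is sufficient for END variables. The same holds for two-sided upper bounds in laws of the iterated logarithm.

\begin{proof}[Proof of Theorem \ref{th:strong}]
(a) Let $\Gamma<\Gamma'<\infty$, $0<\epsilon<1$ and $\rho=1+\epsilon$. Choose $m$ with $\rho^{-m}\le\epsilon$. Let $N_j=\#\{n:c_n\le\rho^j\}$, and for $j>m$ put
\[
D_j=\max_{N_{j-m}\le n\le N_j}|S_n-S_{N_{j-m}}|.
\]
Define $D_j^*$ in the same way from $s_n$. For every $\bP$, almost surely $D_j^*\le\Gamma'(\rho^j+\rho^{j-m})\le\Gamma'\rho^{j+1}$ for all large $j$.

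When $j$ runs through one residue class modulo $m$, the $D_j^*$ depend on disjoint sets of coordinates. So a single $\bP$ attains at least half of $\sup_\bP\bP(D_j^*>\Gamma'\rho^{j+1})$ for all these $j$. By the second Borel--Cantelli lemma, these suprema are summable. Theorem \ref{th:tail} then gives
\[
\sum_j\V(D_j>\Gamma'\rho^{j+2})<\infty.
\]
Outside a $\V^*$-null set we therefore have, for $N_{j-1}<n\le N_j$,
\[
|S_n|\le D_j+D_{j-m}+\dots+O(1)\le\frac{\Gamma'\rho^{j+2}}{1-\epsilon}+O(1)\le\frac{\Gamma'\rho^3}{1-\epsilon}\,c_n+O(1).
\]
Let $\epsilon\downarrow0$ and $\Gamma'\downarrow\Gamma$ along sequences.

(b) For each $\lambda>0$ we have $\sup_{n>m}\sup_\bP\bP(|s_n-s_m|>\lambda)\to0$ as $m\to\infty$. Otherwise, choosing marginals on disjoint intervals would give a $\bP$ under which $s_n$ is not Cauchy in probability. By Theorem \ref{th:tail} there are $m_1<m_2<\cdots$ with
\[
\V\Big(\max_{m_j<n\le m_{j+1}}|S_n-S_{m_j}|>2^{-j}\Big)\le2^{-j}.
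\]
The Borel--Cantelli lemma completes the proof.
\end{proof}

\section{The law of the iterated logarithm}\label{sec:LIL}

Now let $\{X_n\}$ be identically distributed, and write $\sP=\sP_1$ and $\E=\E_1$. Consider the conditions
\begin{gather}
C_\V\big[X_1^2/\log\log|X_1|\big]<\infty,\label{eq:M1}\\
\osig^2:=\lim_{c\to\infty}\hE[X_1^2\wedge c]=\E[x^2]<\infty.\label{eq:M2}
\end{gather}
Under \eqref{eq:M1}, put $\omu=\E[x]$ and $\umu=-\E[-x]$. These equal $\hE[X_1]$ and $-\hE[-X_1]$ whenever $\hE[(|X_1|-c)^+]\to0$. Define
\[
v(b)=\E\big[(x-\omu)^2\wedge b^2+b(x-\omu)\big]\ge0,\qquad v_k=v(2^k),
\]
\begin{equation}\label{eq:sigma}
\sigma_*=\inf\Big\{\theta>0:\sum_{k\ge2}k^{-\theta^2/v_k}<\infty\Big\},
\end{equation}
where terms with $v_k=0$ count as zero.

\begin{theorem}\label{th:LIL}
\begin{enumerate}
\item[\rm(a)] If $\{X_n\}$ is upper END and \eqref{eq:M1} and \eqref{eq:M2} hold, then
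\[
\V^*\Big(\limsup_{n\to\infty}\frac{S_n-n\omu}{a_n}>\sigma_*\Big)=0.
\]
\item[\rm(b)] If in addition $\{X_n\}$ is extended independent and {\rm(CC)} holds, then
\[
\V^*\Big(\limsup_{n\to\infty}\frac{S_n-n\omu}{a_n}=\sigma_*\Big)=1.
\]
\item[\rm(c)] Suppose that $\{X_n\}$ is extended independent and {\rm(CC)} holds. If
\[
\V^*\Big(\limsup_{n\to\infty}|S_n|/a_n=\infty\Big)<1,
\]
then \eqref{eq:M1} and \eqref{eq:M2} hold and $\omu=\umu=0$.
\end{enumerate}
\end{theorem}

For END variables, (a) applied to $\{-X_n\}$ also bounds $\liminf(S_n-n\umu)/a_n$ from below. In particular, the converse of (c) holds.

\begin{remark}[The constant]
We always have $\liminf v_k\le\sigma_*^2\le\limsup v_k\le\E[(x-\omu)^2]$. The hypothesis of \eqref{eq:old} implies \eqref{eq:M1} and \eqref{eq:M2}, so (a) contains \eqref{eq:old}. If $\omu=\umu$, then $\sigma_*^2=\E[(x-\omu)^2]$.

If $\hE[(X_1^2-c)^+]\to0$ as $c\to\infty$, then
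\[
\sigma_*^2=\max\{\operatorname{Var}_P(x):P\in\sP,\ P[x]=\omu\}.
\]
Indeed, the right side is clearly at most $\liminf v(b)$. Conversely, a law attaining $v(b)$ has mean $\omu-O(1/b)$, and the reverse inequality for $\limsup v(b)$ follows by compactness and uniform integrability.

So only the laws with maximal mean matter in this case. For instance, let $\sP$ be the closed convex hull of the normal laws $N(m,1)$, $-1\le m\le0$. Then $\sigma_*=1$, while \eqref{eq:old} gives $\sqrt2$.
\end{remark}

\begin{corollary}
Let $\{X_n\}$ be END and identically distributed on a probability space, with finite variance $\sigma^2$. Then $\limsup_n|S_n-n\mathsf EX_1|/a_n\le\sigma$ a.s.
\end{corollary}

Part (c) does not extend to END sequences. Take independent pairs $X_{2i}=-X_{2i-1}$ whose common symmetric law satisfies \eqref{eq:M1} and has infinite variance. This sequence is END with $K=1$, and $S_n/a_n\to0$ a.s.

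We now prepare the proof. Let $q(y)=\E[\one\{|x|>y\}]$. By \eqref{eq:cap} and a change of variables, \eqref{eq:M1} is equivalent to $\int_0^\infty yq(y)/\log\log y\,dy<\infty$. It is also equivalent to
\begin{equation}\label{eq:jumps}
\sum_nq(ca_n)<\infty\quad\text{for one, or equivalently every, }c>0.
\end{equation}
The first lemma shows that $v$ is almost constant at most scales.

\begin{lemma}\label{lem:reg}
Assume \eqref{eq:M1} and $\omu=0$, and assume either \eqref{eq:M2} or $\umu=0$. Put $b_k=2^k/\log k$ and $\tau_k=\E[(|x|-b_k)^+]$. Then $v_k=O(\log k)$, and the integers $k\ge2$ can be divided into \emph{regular} and \emph{exceptional} ones so that
\begin{equation}\label{eq:sparse}
\sum_{k\ \mathrm{exceptional}}(\log k)^{-10}<\infty,\qquad\sum_{k\ \mathrm{regular}}\big(4^kq(b_k)\big)^2<\infty.
\end{equation}
Moreover, as $k\to\infty$ through regular values, $\tau_k=o(2^{-k})$ and
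\begin{equation}\label{eq:mgf}
\ln\E\big[e^{tf_{b_k}(x)}\big]=\frac{t^2}2\big(v_k+o(1+v_k)\big).
\end{equation}
This holds uniformly for $c2^{-k}\le t\le C2^{-k}\sqrt{\log k}$, for any fixed $c,C>0$.
\end{lemma}

\begin{proof}
Let $T(b)=\int_0^b2yq(y)\,dy$. By \eqref{eq:M1}, $T(b)=O(\log\log b)$ and $\int_b^\infty q=O(b^{-1}\log\log b)$. Every $P\in\sP$ has $P[x]\le0$, so $T-v$ is non-decreasing, and it vanishes at $0$. Hence $v\le T$. The function $W=2T-v$ is non-decreasing and $O(\log\log b)$, and its increments dominate the absolute increments of both $T$ and $v$.

Put $\Delta_k=W(k2^k)-W(2^k/k)$. The intervals $[2^k/k,k2^k]$ with $k\le N$ cover each point $O(\log N)$ times. So $\sum_{k\le N}\Delta_k=O(\log^2N)$. Grouping the terms by the dyadic size of $\log k$, we obtain
\[
\sum_k\Delta_k(\log k)^{-3}<\infty.
\]
Call $k$ regular if $\Delta_k\le(\log k)^{-7}$. The first series in \eqref{eq:sparse} then converges. Since $T(b)-T(b/2)\ge\frac34b^2q(b)$, we have $4^kq(b_k)\le2\Delta_k\log^2k$ for large $k$. For regular $k$ the square of this is at most $4\Delta_k(\log k)^{-3}$, so the second series converges. Also, for regular $k$,
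\[
\tau_k\le\int_{b_k}^\infty q\le\frac{\Delta_k}{2b_k}+O\Big(\frac{\log k}{k2^k}\Big)=o(2^{-k}).
\]

Let $Y=f_{b_k}(x)$ and $b=2/t$. For large $k$ we have $b\in[2^k/k,k2^k]$, and $tb_k\to0$. For every $P\in\sP$,
\[
|P[Y]-P[x]|\le\tau_k,\qquad|P[Y^2]-P[x^2\wedge b^2]|\le\Delta_k.
\]
Moreover $\E[Y^2]=O(1+v_k)$: it is at most $\osig^2$ under \eqref{eq:M2}, and at most $v_k$ if $\umu=0$. Taylor's formula gives, uniformly in $P$,
\[
P[e^{tY}]=1+\frac{t^2}2\Big(P[x^2\wedge b^2+bx]+o(1+v_k)\Big).
\]
Take the supremum over $P$, and use $|v(b)-v_k|\le\Delta_k$ and $t^2(1+v_k)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LIL}(a)]
By translation we may assume that $\omu=0$. Fix $\theta>\theta_0>\sigma_*$ and $\epsilon>0$. Let $n$ run through the distinct integers $\lceil(1+\epsilon)^j\rceil$, and define $k$ by $4^{k-1}<n\le4^k$. Each $k$ occurs a bounded number of times, and $\log\log n\sim\log k$. By \eqref{eq:jumps}, $nq(ca_n)$ is summable along this sequence for every $c>0$. We show that
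\begin{equation}\label{eq:summable}
\V\Big(\max_{l\le n}S_l>(\theta+2\epsilon)a_n\Big)
\end{equation}
is summable along it too.

If $k$ is exceptional, use \eqref{eq:FN} with $r=12$ and $B=n(1+\osig^2)$. It bounds \eqref{eq:summable} by $nq(\theta a_n/24)+O((\log k)^{-10})$, which is summable by \eqref{eq:sparse}.

Let $k$ be regular and $\nu\in\mathscr M_n$. If $\max_ls_l>(\theta+\epsilon)a_n$, then one of three events occurs: some $x_i$ exceeds $\epsilon a_n$; two of the $x_i$ exceed $b_k$; or $\max_l\sum_{i\le l}x_i\wedge b_k>\theta a_n$. The first two have total measure at most $nq(\epsilon a_n)+K(4^kq(b_k))^2$, which is summable.

For the third, put $\bar v_k=v_k\vee(\theta_0^2/2)$, which is bounded, and $t=\theta a_n/(n\bar v_k)$. Since $x\wedge b_k\le f_{b_k}(x)$, Lemma \ref{lem:max}(b) and \eqref{eq:mgf} bound its measure by
\[
O(\log k)\exp\Big\{-t\theta a_n+\frac{nt^2\bar v_k}2(1+o(1))\Big\}=k^{-(1+o(1))\theta^2/\bar v_k}.
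\]
For large $k$ this is at most $k^{-\theta_0^2/v_k}+k^{-2}$, which is summable by \eqref{eq:sigma}.

These bounds are uniform in $\nu$, so \eqref{eq:summable} is summable by \eqref{eq:cap}. Hence $\limsup S_n/a_n\le(\theta+2\epsilon)\sqrt{1+\epsilon}$ outside a $\V^*$-null set. Let $\theta\downarrow\sigma_*$ and $\epsilon\downarrow0$ along sequences.
\end{proof}

The lower bounds need a replacement for the second Borel--Cantelli lemma. The next lemma gives one probability measure under which second moments can be computed.

\begin{lemma}\label{lem:mult}
Let $\{X_n\}$ be extended independent and assume {\rm(CC)}. For any $h_1,h_2,\ldots\in C_{b,Lip}$ there is $Q\in\mathscr Q$ such that
\[
E_Q\Big[\prod_{i\in I}h_i(X_i)\Big]=\prod_{i\in I}\E[h_i]\qquad\text{for every finite set }I.
\]
\end{lemma}

\begin{proof}
Put $\xi_i=h_i(X_i)-\E[h_i]$. After rescaling, $|\xi_i|\le1$. By extended independence, $\hE[\prod_{i\le n}(1+u_i\xi_i)]=1$ for all $u\in[0,1]^n$. By (CC), some $Q_n\in\mathscr Q$ attains this value at $u=(\frac12,\dots,\frac12)$.

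The polynomial $F(u)=E_{Q_n}\prod_{i\le n}(1+u_i\xi_i)$ is affine in each variable and is at most $1$ on the cube. Its value at the centre is $1$, and this is the average of its values at the vertices. Hence $F\equiv1$, that is, $E_{Q_n}\prod_{i\in I}\xi_i=0$ for all non-empty $I\subset\{1,\dots,n\}$. Let $Q$ be a limit point of $(Q_n)$ as in (CC), and expand $\prod_{i\in I}(\xi_i+\E[h_i])$.
\end{proof}

\begin{lemma}\label{lem:lower}
Let $\{X_n\}$ be extended independent. Assume {\rm(CC)}, \eqref{eq:M1} and $\omu=0$.
\begin{enumerate}
\item[\rm(i)] If \eqref{eq:M2} holds and $\sigma_*>0$, then $\limsup S_n/a_n\ge\sigma_*$ $Q$-a.s.\ for some $Q\in\mathscr Q$.
\item[\rm(ii)] If $\umu=0$ and $\osig=\infty$, then $\limsup|S_n|/a_n=\infty$ $Q$-a.s.\ for some $Q\in\mathscr Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Choice of scales.} There are regular integers $k_1<k_2<\cdots$, with $k_1$ as large as we wish, and numbers $\alpha_j$ bounded away from $0$ and $\infty$, such that
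\[
k_j-k_{j-1}\to\infty,\qquad\inf_jv_{k_j}>0,\qquad\sum_jk_j^{-\alpha_j}=\infty,
\]
and such that $\alpha_jv_{k_j}$ tends to $\sigma_*^2$ in case (i) and to $\infty$ in case (ii).

To see this in case (i), put $\theta_l=\sigma_*l/(l+1)$ for $l\ge2$. The series $\sum_kk^{-\theta_l^2/v_k}$ diverges. It still diverges after we delete the exceptional $k$, by \eqref{eq:sparse} and $v_k\le\osig^2$, and the $k$ with $v_k<\sigma_*^2/8$. So it diverges along the remaining $k$ in some residue class modulo $l$. Choose finitely many of these whose terms sum to at least $1$, lying at least $l$ beyond the integers already chosen. Use $\alpha=\theta_l^2/v_k$ for them, and pass to $l+1$. In case (ii) we have $v_k\uparrow\infty$. The same selection applies to the series $\sum k^{-1/2}$, with $\alpha_j=1/2$.

Put $n_0=0$, $n_j=4^{k_j}$ and $m_j=n_j-n_{j-1}\sim n_j$. For numbers $\eta_j\in(0,1/8]$ to be chosen, let
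\[
u_j=2(1-4\eta_j)\alpha_j\ln k_j,\qquad t_j=\big(u_j/(m_jv_{k_j})\big)^{1/2}.
\]
For $n_{j-1}<i\le n_j$ put $Y_i=f_{b_{k_j}}(X_i)$, and let $U_j$ be the sum of these $Y_i$. Taking $k_1$ large, we have $t_jb_{k_j}\le1$ for all $j$. By \eqref{eq:mgf}, uniformly for $s\in[1/2,2]$ and in the choice of $\eta_j$,
\[
\Lambda_j(s):=m_j\ln\E\big[\exp\{st_jf_{b_{k_j}}(x)\}\big]=s^2u_j/2+o(u_j).
\]
Choose $\eta_j\to0$ so slowly that the error is $o(\eta_j^2u_j)$ and $\eta_j^2u_j\to\infty$.

\medskip\noindent\emph{Change of measure.} Let $Q$ be given by Lemma \ref{lem:mult} for the variables $\psi_i=e^{t_jY_i}$, $n_{j-1}<i\le n_j$. Put $G_j=\exp\{t_jU_j-\Lambda_j(1)\}$. Then
\[
E_QG_j=1,\qquad E_Q[G_jG_l]=1\quad(j\ne l).
\]
Let $Q_j$ be the probability measure $G_j\cdot Q$. Since $E_Qe^{st_jU_j}\le e^{\Lambda_j(s)}$, Markov's inequality with $s=1\pm\eta_j$ gives
\begin{equation}\label{eq:A1}
Q_j\big(|t_jU_j-u_j|>\eta_ju_j\big)\le2\exp\{-(1+o(1))\eta_j^2u_j/2\}\to0.
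\end{equation}
By the product bound \eqref{eq:dom} for continuous functions, $E_{Q_j}g(X_i)\le e^2\E[g]$ for every non-negative continuous $g$ and every $i$. Hence
\[
E_{Q_j}\sum_{i\le n_j}|X_i-Y_i|\le e^2\sum_{l\le j}m_l\tau_{k_l}=o(\sqrt{n_j}),
\]
and so
\begin{equation}\label{eq:A2}
Q_j\Big(\sum_{i\le n_j}|X_i-Y_i|>\sqrt{n_j}\Big)\to0.
\end{equation}

In case (i) we must also control the earlier blocks. For $n_{l-1}<i\le n_l$ with $l<j$, put $\xi_i=(\psi_i-\hE[\psi_i])/t_l$. We have $\psi_i\le1+t_lY_i+t_l^2Y_i^2$ and $\hE[\psi_i]\ge1-t_l\tau_{k_l}$, so
\[
Y_i\ge\xi_i-t_lY_i^2-\tau_{k_l}.
\]
By Lemma \ref{lem:mult}, the $\xi_i$ with $i\le n_{j-1}$ are centred and orthogonal under $Q_j$. Their variances are at most $4e^2\osig^2$, because $|\psi_i-1|\le2t_l|Y_i|$. Thus
\[
E_{Q_j}\Big(\sum_{i\le n_{j-1}}Y_i\Big)^-=O\Big(\sqrt{n_{j-1}}+\sum_{l<j}m_l(t_l+\tau_{k_l})\Big)=O(a_{n_{j-1}}).
\]
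Since $a_{n_{j-1}}=o(a_{n_j})$,
\begin{equation}\label{eq:A3}
Q_j\Big(\sum_{i\le n_{j-1}}Y_i<-(a_{n_{j-1}}a_{n_j})^{1/2}\Big)\to0.
\end{equation}

\medskip\noindent\emph{Second moments.} Let $A_j$ be the event that none of the events in \eqref{eq:A1}, \eqref{eq:A2} and, in case (i), \eqref{eq:A3} occurs. Then $Q_j(A_j)\to1$. For large $j$ we have on $A_j$
\[
\ln G_j\le(\tfrac12+2\eta_j)u_j\le\alpha_j\ln k_j.
\]
Put $p_j=k_j^{-\alpha_j}$ and $\zeta_j=p_jG_j\one_{A_j}$. Then $\zeta_j\le1$ for large $j$, $E_Q\zeta_j\sim p_j$, and $E_Q[\zeta_j\zeta_l]\le p_jp_l$ for $j\ne l$. As $\sum_jp_j=\infty$, it follows that
\[
\sum_{j\le N}\zeta_j\Big/\sum_{j\le N}p_j\to1\quad\text{in }L^2(Q).
\]
So $Q$-almost surely infinitely many $A_j$ occur. On $A_j$,
\[
U_j\ge(1-\eta_j)(u_jm_jv_{k_j})^{1/2}=(1+o(1))(\alpha_jv_{k_j})^{1/2}a_{n_j}.
\]
In case (i) this gives $S_{n_j}\ge(\sigma_*-o(1))a_{n_j}$ infinitely often. In case (ii) it gives $\limsup_j(S_{n_j}-S_{n_{j-1}})/a_{n_j}=\infty$, and hence $\limsup|S_n|/a_n=\infty$.
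\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LIL}(b) and (c)]
(b) Assume that $\omu=0$. By (a) and $Q\le\V^*$, it suffices to find $Q\in\mathscr Q$ under which $\limsup S_n/a_n\ge\sigma_*$ a.s. If $\sigma_*>0$, this is Lemma \ref{lem:lower}(i).

If $\sigma_*=0$, apply Lemma \ref{lem:mult} to $h_i=f_{\sqrt i}$. The variables $h_i(X_i)$ are uncorrelated under $Q$, with variances at most $\osig^2$. Both $|\E[h_i]|$ and $E_Q|X_i-h_i(X_i)|$ are at most $\osig^2/\sqrt i$. So $E_Q|S_n|=O(\sqrt n)$, and $S_n/a_n\to0$ $Q$-a.s.\ along a subsequence.

(c) By hypothesis, no $Q\in\mathscr Q$ has $\limsup|S_n|/a_n=\infty$ almost surely.

Suppose that \eqref{eq:M1} fails. By \eqref{eq:jumps} there are $c_n\uparrow\infty$ with $\sum_nq(2c_na_n)=\infty$. Choose Lipschitz functions $h_n$ with
\[
\one\{|x|>2c_na_n\}\le h_n\le\one\{|x|>c_na_n\}.
\]
Under the measure $Q$ of Lemma \ref{lem:mult}, the $h_n(X_n)$ are uncorrelated, take values in $[0,1]$, and have means with divergent sum. By Chebyshev's inequality, $\sum_nh_n(X_n)=\infty$ $Q$-a.s. Then $|X_n|>c_na_n$ infinitely often, which is a contradiction. So \eqref{eq:M1} holds.

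Next take $h_i=f_{\sqrt i}$ in Lemma \ref{lem:mult}. The sum $\sum_{i\le n}h_i(X_i)$ has variance at most $n^{3/2}\E[|x|]$ under $Q$, and $\E[(|x|-\sqrt i)^+]\to0$. Hence $S_n/n\to\omu$ in $Q$-probability, and therefore almost surely along a subsequence. This forces $\omu=0$. The same argument for $\{-X_n\}$ gives $\umu=0$. Finally, \eqref{eq:M2} follows from Lemma \ref{lem:lower}(ii).
\end{proof}

\end{document}
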